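\documentclass[aps,prd,preprintnumbers]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{A Sharp Bound on the Axion Effect in Plateau-Plateau Transition\\
and Determination of Axion Mass with Quantum Hall Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter axions generate microwaves in the magnet of a quantum Hall experiment.
It has been proposed that these microwaves cause the low temperature saturation of the plateau-plateau transition width,
and a mass $m_a\simeq 10^{-5}$eV has been inferred from existing data.
We replace the estimates behind this proposal by inequalities, which reverse its conclusion.
For independent electrons obeying golden rule rate equations, with arbitrary disorder, relaxation rates, bias and temperature,
we prove that the absorption of $\Gamma$ photons per unit time changes the current at any contact by at most $e\Gamma$.
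The constant is optimal. A known sum rule gives $e\Gamma\lesssim1.5$fA for the QCD axion in any passive apparatus
with magnetic energy $1$MJ, even if it is perfectly tuned.
A Hall resistance measured with $1$nA then changes by at most about $2\times10^{-5}$ of a plateau step.
We also bound the heating when Coulomb collisions are included. The electron temperature rises by at most about $0.4$mK,
far below the observed saturation temperatures.
Thus the saturation does not measure the axion mass. The mass appears instead as the threshold of a small photocurrent,
and we explain how a beat with an applied microwave would determine it to one part in $10^{6}$.
\end{abstract}

\maketitle

\section{introduction}

The axion\cite{pq,weinberg,wilczek} explains why the strong interaction conserves CP, and relic axions
may constitute the dark matter\cite{dm1,dm2,dm3}. The chief obstacle to their detection is that the mass $m_a$ is unknown.
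We deal with the QCD axion and use Heaviside-Lorentz units with $\hbar=c=k_B=1$,
so that the resistance quantum is $R_K=2\pi/e^2$.

Most searches\cite{sikivie,admx,haystac} look for the microwaves into which axions are converted in a magnetic field.
Two dimensional electrons have recently been considered both as a converter\cite{sqware} and as a receiver
placed in a resonant cavity\cite{iw4,iw5}. A strong magnet and a very low temperature are common to axion searches and to
quantum Hall experiments. It is therefore natural to ask whether the latter have already felt the axion.

\vspace{0.1cm}
In the integer quantum Hall effect, the Hall resistance passes from one plateau to the next within an interval $\Delta B$ of the magnetic field.
This width decreases as a power of the temperature $T$\cite{wei}, or of the frequency of an applied microwave\cite{engel},
but the decrease eventually stops\cite{li,gudina}.
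Iwazaki\cite{iw1} attributed this saturation to axions. In his picture, the microwave lifts localized electrons to extended states,
and one such electron is enough to raise the Hall conductivity by a whole step.
The transition then acquires a width of order $m_a$ in Fermi energy, although the microwave is extremely weak.
He proposed to read off $m_a/2\pi$ as the frequency at which the width saturates.
The idea was developed in Refs.~\cite{iw2,iw3}. In Ref.~\cite{iw3} it is argued that the frequency of a microwave, and not its power,
decides the width. Saturation at $2.4$GHz and at about $20$mK is presented there as evidence for $m_a\simeq10^{-5}$eV.

These works rest on estimates of dipole matrix elements and relaxation rates. The relation between the number of excited electrons and
the measured width is left open in Ref.~\cite{iw1}. It is not enough to object that the axion field is small,
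because the proposal is precisely that the Hall bar amplifies a small cause. One needs a bound on the amplification.
We know of no previous bound of this kind on the transition width.

\vspace{0.1cm}
In this paper we derive such a bound. Our main result is that one absorbed photon changes the charge delivered to any contact
by at most one electron. No matrix element, relaxation time or localization length enters, and the result holds down to $T=0$.
It leads to a two sided inequality between the widths with and without the axion.
Our second result bounds the distortion of the electron distribution in the presence of arbitrary Coulomb collisions.
Both results are exact consequences of kinetic equations with golden rule rates, which is also the level of description used in Ref.~\cite{iw1}.

Several of our tools are known. The ceiling on the converted power is the sum rule of Lasenby\cite{lasenby}; see also Ref.~\cite{chaudhuri}.
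The proof of the main result uses the contraction property of order preserving conservative evolutions\cite{crandall}.
The absence of intrinsic gain in a photoconductor has been argued from the continuity equations of a semiconductor in Ref.~\cite{dan}.
The second result combines the $H$ theorem with Pendry's entropy bound\cite{pendry,whitney}.
It extends the familiar heat balance of hot electrons\cite{nagaev} to non thermal distributions in a chiral network.

\vspace{0.1cm}
Section \ref{s2} sets up the rate equation of the Hall bar. Section \ref{s3} bounds the number of photons supplied by axion dark matter.
We prove the bound on the currents in section \ref{s4} and apply it to the width $\Delta B$ in section \ref{s5}.
Coulomb interaction is treated in section \ref{s6}. In section \ref{s7} we show that the bound is attained and explain how the
mass can be determined. Section \ref{s8} contains our conclusion.

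\section{integer quantum hall effect and rate equation}
\label{s2}

A Hall bar of area $S$ has $N_{\phi}=eBS/2\pi$ states in each spin resolved Landau level.
Disorder broadens the level to a width $\Delta E$ and localizes the states, except for those in a window of width $2\delta$ near its center.
The Hall resistance $R_{xy}$ changes from $R_K/n$ to $R_K/(n+1)$ as the Fermi energy crosses this window.
For numerical examples we adopt the parameters of Ref.~\cite{iw1},
\begin{equation}
\label{par}
B=10\mbox{T},\quad S=500\mu\mbox{m}\times200\mu\mbox{m},\quad \Delta E=10^{-4}\mbox{eV},\quad \delta=m_a=10^{-5}\mbox{eV}.
\end{equation}
They give $N_{\phi}\simeq2.4\times10^8$ and a density of states $\rho_0S=2N_{\phi}/\pi\Delta E\simeq1.5\times10^{12}$/eV at the center of the level.
The inequalities below do not depend on these values.

\vspace{0.1cm}
We label the one electron states by $i,j$, with energies $\epsilon_i$ and occupations $0\le f_i\le1$.
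The contacts, including the voltage probes, are labeled by $k$. They have Fermi distributions
$f_T(E-\mu_k)=1/(e^{(E-\mu_k)/T}+1)$. The occupations obey
\begin{equation}
\label{rate}
\frac{df_i}{dt}=-\sum_jJ_{ij}(f_i,f_j)-\sum_kJ_{ik}(f_i)-\sum_jw_{ij}(f_i-f_j).
\end{equation}
The last term describes the axion induced field. The golden rule rate $w_{ij}=w_{ji}\ge0$ connects states whose energies differ by $m_a$.
The Pauli factors have canceled between absorption and stimulated emission.

The flux $J_{ij}=-J_{ji}$ is the net number of electrons passing from $i$ to $j$ per unit time by all other processes.
It is a sum of terms of the two forms
\begin{equation}
\label{flux}
W_{ij}f_i(1-f_j)-W_{ji}f_j(1-f_i),\qquad \gamma_{ij}f_i-\gamma_{ji}f_j,
\end{equation}
with arbitrary non negative coefficients.
The first form describes phonons, thermal photons, spontaneous emission and an applied microwave of any strength.
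(The rates of two microwaves add unless their frequencies nearly coincide. That case is discussed in section \ref{s7}.)
The second form describes elastic propagation. We may divide the sample into regions joined by phase coherent parts.
Then $\gamma_{ij}$ is proportional to the transmission probability from one region to another\cite{buttiker,dejong},
which contains the effects of localization and of the edge channels.
In a magnetic field $\gamma_{ij}\neq\gamma_{ji}$. Unitarity only requires that the sums of the incoming and outgoing $\gamma$'s of each state agree,
contacts included, and this keeps $f_i$ in $[0,1]$.
The flux $J_{ik}$ into the contact $k$ has the same forms, with $f_j$ replaced by the distribution of the contact.

All coefficients may depend on time, so that field sweeps and alternating measuring currents are included.
We denote by $I_k$ the number of electrons entering the contact $k$ per unit time, multiplied by $e$.
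It equals $e\sum_iJ_{ik}$ plus a direct contribution from the other contacts, which does not depend on the $f_i$.

\vspace{0.1cm}
We shall use only one property of the fluxes, which is evident from eq.~(\ref{flux}):
\begin{equation}
\label{mono}
\frac{\partial J_{ij}}{\partial f_i}\ge0,\qquad \frac{\partial J_{ij}}{\partial f_j}\le0,\qquad \frac{\partial J_{ik}}{\partial f_i}\ge0 .
\end{equation}
That is, the flux does not decrease when its source is filled or its destination is emptied.
We measure the strength of the axion effect by
\begin{equation}
\label{Gamma}
\Gamma=\sum_{i<j}w_{ij}|f_i-f_j| .
\end{equation}
If no pair coupled by $w_{ij}$ has an inverted population, $\Gamma$ is the net number of photons absorbed per unit time.
The power absorbed by the electrons is then $P=m_a\Gamma$.

\section{axion dark matter}
\label{s3}

The axion couples to the electromagnetic field through $g_{a\gamma\gamma}a\vec{E}\cdot\vec{B}$,
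with $g_{a\gamma\gamma}=g_{\gamma}\alpha/\pi f_a$ and $m_af_a\simeq6\times10^{15}\mbox{eV}^2$.
We take the KSVZ value $|g_{\gamma}|\simeq0.96$, which exceeds the DFSZ value, and the local density
$\rho_d=\langle\dot{a}^2\rangle=0.3\mbox{GeV/cm}^3$. The field $a$ is uniform over the magnet.

The microwave reaching the sample depends on the metal parts of the cryostat.
The leads act as antennas, and there may be accidental resonances. We avoid modeling them by using the sum rule of Ref.~\cite{lasenby},
whose derivation we recall.
In the static field $\vec{B}_0$ the coupling is equivalent, up to a sign, to
\begin{equation}
H_a=-g_{a\gamma\gamma}\dot{a}\,\Phi,\qquad \Phi=\int d^3x\,\vec{B}_0\cdot\vec{A}.
\end{equation}
Let $\chi(\omega)$ be the retarded response function of $\Phi$ for the whole apparatus, and let $p(\omega)$ be the normalized line shape of the axion.
To order $g_{a\gamma\gamma}^2$ the mean converted power is
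\begin{equation}
\label{Ptot}
P_{\rm tot}=g_{a\gamma\gamma}^2\rho_d\int_0^{\infty}d\omega\,p(\omega)\,\omega\,\mbox{Im}\chi(\omega).
\end{equation}
In the Coulomb gauge, the only term of the Hamiltonian $H$ which fails to commute with $\Phi$ is the energy of the transverse electric field.
Since $\vec{B}_0$ is transverse, the canonical commutator gives
\begin{equation}
\label{sum}
\int_0^{\infty}d\omega\,\omega\,\mbox{Im}\chi(\omega)=\frac{\pi}{2}\langle[\Phi,[H,\Phi]]\rangle=\frac{\pi}{2}\int d^3x\,B_0^2=\pi U_B,
\end{equation}
where $U_B$ is the magnetic energy.

We assume that the apparatus is passive. By this we mean that $\mbox{Im}\chi(\omega)\ge0$ for $\omega>0$,
and that no part of it amplifies at the axion frequency. In particular, the pairs in eq.~(\ref{Gamma}) are not inverted.
This is true in thermal equilibrium, and it excludes only maser action.
Then $P\le P_{\rm tot}\le\pi g_{a\gamma\gamma}^2\rho_dU_B\max p$.

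The line shape follows from $\omega=m_a(1+v^2/2)$. For the standard halo\cite{turner}, with $v_0=220$km/s and the solar speed $v_E=230$km/s,
\begin{equation}
p(\omega)=\frac{e^{-(v-v_E)^2/v_0^2}-e^{-(v+v_E)^2/v_0^2}}{\sqrt{\pi}\,m_av_0v_E}\le\frac{Q_a}{m_a},\qquad
Q_a\equiv\frac{1}{\sqrt{\pi}v_0v_E}\simeq1.0\times10^6 .
\end{equation}
Hence the mean absorption rate satisfies
\begin{equation}
\label{Gmax}
\Gamma\le\Gamma_{\rm max}=\frac{\pi g_{a\gamma\gamma}^2\rho_dU_BQ_a}{m_a^2}
\simeq9.5\times10^3\,\mbox{s}^{-1}\Big(\frac{g_{\gamma}}{0.96}\Big)^2\Big(\frac{\rho_d}{0.3\,\mbox{GeVcm}^{-3}}\Big)
\Big(\frac{U_B}{1\mbox{MJ}}\Big)\Big(\frac{Q_a}{10^6}\Big),
\end{equation}
independently of $m_a$. The energy $1$MJ corresponds to $10$T filling $25$ liters.
We have $e\Gamma_{\rm max}\simeq1.5$fA, and $m_a\Gamma_{\rm max}\simeq1.5\times10^{-20}$W for $m_a=10^{-5}$eV.
To approach this ceiling, the whole magnet would have to be a resonator tuned to the axion within $10^{-6}$ and matched to the sample.

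\vspace{0.1cm}
The actual rate in an ordinary cryostat should be far smaller.
The unamplified field has the amplitude $E_a=g_{a\gamma\gamma}a_0B\simeq2.4\times10^{-12}$V/m, where $a_0=\sqrt{2\rho_d}/m_a$.
With $\sigma_{xx}\simeq0.5/R_K$ we estimate $\Gamma\simeq\sigma_{xx}E_a^2S/2m_a\sim3\times10^{-12}\mbox{s}^{-1}$.
The rate $3\times10^4\mbox{s}^{-1}$ of Ref.~\cite{iw1} was obtained by giving every resonant pair a dipole length of $10^4$ magnetic lengths, or $81\mu$m.
Completeness, however, requires $\sum_{\beta\neq\alpha}|\langle\beta|\vec{x}|\alpha\rangle|^2\le(L_x^2+L_y^2)/4$ in a sample with sides $L_x$ and $L_y$.
That dipole length, assigned to the $2\delta\rho_0S\simeq3\times10^7$ extended states, violates this inequality by a factor above $10^6$.
Our conclusion does not rest on this remark. We use $\Gamma_{\rm max}$ in what follows,
and using the rate of Ref.~\cite{iw1} instead would raise the bounds only by a factor of about three.

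\section{change of electric currents by absorption of radiation}
\label{s4}

Let $f_i$ solve eq.~(\ref{rate}), and let $f_i^0$ solve the same equation with $w_{ij}=0$.
The two solutions have the same initial values and the same contact potentials $\mu_k(t)$.
We put $x_i=f_i-f_i^0$ and $\delta I_k=I_k-I_k^0$. We show that
\begin{equation}
\label{main}
\sum_i|x_i(t)|+\frac{1}{e}\int_0^tdt'\sum_k|\delta I_k(t')|\le2\int_0^tdt'\,\Gamma(t').
\end{equation}
The inequality holds to all orders in $w_{ij}$.

\vspace{0.1cm}
Let $s_i=1,0,-1$ be the sign of $x_i$, and let $\delta J$ be the difference between the fluxes of the two solutions.
For almost all $t$ we have $d|x_i|/dt=s_i\,dx_i/dt$.
We subtract the two rate equations, multiply by $s_i$ and sum over $i$. Using $J_{ij}=-J_{ji}$, we obtain
\begin{equation}
\label{der}
\frac{d}{dt}\sum_i|x_i|=-\sum_{i<j}(s_i-s_j)\delta J_{ij}-\sum_{i,k}s_i\,\delta J_{ik}-\sum_{i<j}(s_i-s_j)w_{ij}(f_i-f_j).
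\end{equation}
We examine the three sums in turn.

If $s_i>s_j$, then $x_i\ge0\ge x_j$. The source has become fuller and the destination emptier, so that $\delta J_{ij}\ge0$ by eq.~(\ref{mono}).
Likewise $\delta J_{ij}\le0$ if $s_i<s_j$. Thus
\begin{equation}
\label{t1}
(s_i-s_j)\delta J_{ij}\ge0
\end{equation}
for every pair. Next, $J_{ik}$ is a non decreasing function of $f_i$, so that $s_i\delta J_{ik}=|\delta J_{ik}|$. Hence
\begin{equation}
\label{t2}
\sum_{i,k}s_i\,\delta J_{ik}\ge\sum_k\Big|\sum_i\delta J_{ik}\Big|=\frac{1}{e}\sum_k|\delta I_k| .
\end{equation}
Finally, $|s_i-s_j|\le2$, so that the last sum in eq.~(\ref{der}) is at most $2\Gamma$ in absolute value. We arrive at
\begin{equation}
\label{diff}
\frac{d}{dt}\sum_i|x_i|+\frac{1}{e}\sum_k|\delta I_k|\le2\Gamma ,
\end{equation}
whose integral is eq.~(\ref{main}).

\vspace{0.1cm}
For any two stationary solutions with the same $\mu_k$, the derivative in eq.~(\ref{diff}) vanishes.
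Charge conservation gives $\sum_k\delta I_k=0$, so that the positive and negative $\delta I_k$ contribute equally to $\sum_k|\delta I_k|$. Therefore,
\begin{equation}
\label{gain}
\sum_{k:\,\delta I_k>0}\delta I_k\le e\Gamma,\qquad\mbox{and in particular}\qquad|\delta I_k|\le e\Gamma .
\end{equation}
The axion amplitude actually fluctuates. In that case eq.~(\ref{main}) gives the same inequalities for the long time averages of $\delta I_k$ and $\Gamma$.

The meaning of the proof is simple. A photon creates one extra electron and one hole.
The fluxes can move them or annihilate them, but by eq.~(\ref{t1}) they cannot multiply them.
Each of the two is counted once, when it reaches a contact.
Thus one excited electron cannot sustain a finite change of the conductance.
The topological argument\cite{tknn} invoked in Ref.~\cite{iw1} concerns a closed sample with prescribed occupations.
In a Hall bar, a state which carries current to a contact also loses its electron to that contact.

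\vspace{0.1cm}
We add two remarks. First, $\Gamma$ may be evaluated with $f^0$ instead of $f$.
To see this, write $f_i-f_j=(x_i-x_j)+(f_i^0-f_j^0)$ in eq.~(\ref{der}) and use $(s_i-s_j)(x_i-x_j)\ge0$.
Thus the absorption rate of linear response, in the given field, bounds the full nonlinear effect.

Second, a small measuring bias cannot invert the pairs in eq.~(\ref{Gamma}).
Suppose that no microwave is applied, that the baths have temperature $T$, and that all $\mu_k$ and the initial chemical potential lie in $[\mu_-,\mu_+]$.
The distribution $f_i^+=f_T(\epsilon_i-\mu_+)$ is stationary when all contacts are at $\mu_+$, and lowering $\mu_k$ can only increase $J_{ik}$.
We repeat the above argument for $f^0-f^+$, with $s_i=1$ if $f_i^0>f_i^+$ and $s_i=0$ otherwise.
It shows that $\sum_i\max(f_i^0-f_i^+,0)$ cannot grow from zero. The same reasoning applies to $\mu_-$, so that
$f_T(\epsilon_i-\mu_-)\le f_i^0\le f_T(\epsilon_i-\mu_+)$.
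It follows that $f_i^0\ge f_j^0$ for $\epsilon_j=\epsilon_i+m_a$ whenever $\mu_+-\mu_-\le m_a$.

\section{axion effect on plateau-plateau transition}
\label{s5}

In an experiment the current $I$ is fixed and the voltage probes float. We now convert eq.~(\ref{gain}) into a statement on the Hall voltage.

Consider the Hall bar in the presence of the axion, with its actual potentials $\mu_k$ and currents $I_k$.
Without the axion, the same potentials would produce the currents $I_k-\delta I_k$.
Thus the axion is exactly equivalent to stray currents fed into the leads.
By eq.~(\ref{gain}), they can be decomposed into currents between pairs of contacts whose magnitudes add up to at most $e\Gamma$.
Let $R_*$ be the largest change of the Hall voltage per unit current added between any two contacts, near the operating point.
This is a measurable differential resistance of the sample without the axion. It is of order $R_K$ or less between plateaus with $n\ge1$. We obtain
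\begin{equation}
\label{dR}
|R_{xy}-R_{xy}^0|\le R_*\frac{e\Gamma}{I}.
\end{equation}

We normalize the Hall resistance as $y(B)=n(n+1)R_{xy}/R_K-n$, which rises from $0$ to $1$ between the plateaus $n+1$ and $n$.
Equations (\ref{Gmax}) and (\ref{dR}) give, at every $B$ in the transition,
\begin{equation}
\label{eps}
|y(B)-y^0(B)|\le\varepsilon\equiv n(n+1)\frac{R_*}{R_K}\frac{e\Gamma_{\rm max}}{I}
\simeq1.8\times10^{-5}\Big(\frac{n(n+1)}{12}\Big)\Big(\frac{R_*}{R_K}\Big)\Big(\frac{1\mbox{nA}}{I}\Big)\Big(\frac{U_B}{1\mbox{MJ}}\Big).
\end{equation}

We define $\Delta B(z)$ as the distance between the fields at which $y=z$ and $y=1-z$, for instance with $z=1/4$.
Suppose that $y^0(B)$ is increasing, with the inverse function $B^0(y)$.
At any field where $y=z$ we have $|y^0-z|\le\varepsilon$. This field therefore lies between $B^0(z-\varepsilon)$ and $B^0(z+\varepsilon)$.
The same holds for the level $1-z$. Subtracting, we find for $\varepsilon<z<1/2-\varepsilon$
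\begin{equation}
\label{width}
\Delta B^0(z+\varepsilon)\le\Delta B(z)\le\Delta B^0(z-\varepsilon).
\end{equation}
The two widths refer to the same temperature, current and applied microwave.
For example, a step of the shape of a Fermi function has $\Delta B^0(z)\propto\ln((1-z)/z)$.
The relative change of $\Delta B(1/4)$ is then at most $4.9\varepsilon\simeq10^{-4}$.
Similarly, the mean slope over any interval containing half of the step changes by a fraction of at most $4\varepsilon$.

\vspace{0.1cm}
It is important that no term of order $m_a$ is added to the width in eq.~(\ref{width}).
If the transition without the axion becomes a step function in some limit with $\varepsilon<z$, then $\Delta B(z)$ tends to zero as well.
Conversely, a saturation observed with the axion is also present without it.
To reach $\varepsilon=1/4$, even with perfect tuning, the measuring current would have to be below $0.1$pA.

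The applied microwave is contained in $J_{ij}$, so that eq.~(\ref{width}) holds at each applied frequency.
The curve of the width against frequency, proposed in Ref.~\cite{iw1} for the determination of $m_a$,
is therefore the same with and without the axion to the above accuracy. Its knee carries no information on $m_a$.
For the same reason, screening the axion induced field cannot remove the saturation.
If a screen does reduce the width, it has removed some other disturbance.

\section{effect of coulomb interaction}
\label{s6}

The Coulomb interaction has two effects which eq.~(\ref{mono}) does not cover.
Displaced charges change the potential, and collisions share the absorbed energy among many electrons.

\vspace{0.1cm}
We first consider the displaced charges. Let the coefficients in eq.~(\ref{rate}) depend on all occupations, as they do in the Hartree approximation.
We evaluate them on the true solution $f(t)$ and regard them as given functions of time. Equation (\ref{main}) then applies without change.
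The comparison solution $f^0$ obeys the equation without the axion, with coefficients evaluated at $f^0+x$.
Thus the axion is exactly equivalent to the stray currents found above together with stray charges $-ex_i$, where
\begin{equation}
\label{stray}
\sum_i|x_i|\le2\Gamma t
\end{equation}
and $\Gamma$ is the average over the time $t$.

Any further amplification must be a response to these charges.
Such a response is used in quantum dot photon counters\cite{komiyama}, so that eq.~(\ref{gain}) cannot hold for every interacting device.
For a macroscopic Hall bar we can estimate its size. The charges correspond to a change of the mean filling factor of at most
$2\Gamma_{\rm max}t/N_{\phi}\simeq8\times10^{-5}(t/1\mbox{s})$, whereas the widths quoted in Ref.~\cite{iw1} exceed $0.1$ in filling factor.
The sample would have to absorb at the ceiling and keep every displaced charge for more than $10^3$s.

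Equation (\ref{stray}) needs no contacts. It therefore also constrains measurements of the width by microwave absorption.
At $2.4$GHz about $\rho_0Sm_a\simeq1.5\times10^7$ electrons take part in the absorption,
and the axion can displace at most a fraction $1.3\times10^{-3}(t/1\mbox{s})$ of this number.

\vspace{0.1cm}
We next consider collisions, and ask whether the axion can imitate a temperature.
We take a stationary state with all contacts at the same $\mu$ and $T$, and without an applied microwave.
This is the state probed by a measurement in linear response.
Each region $p$ has a distribution $f_p(E)$, which need not be thermal. It obeys
\begin{equation}
\label{kin}
\frac{1}{2\pi}\sum_q{\cal T}_{pq}(E)\big(f_q(E)-f_p(E)\big)+C_p(E)+D_p(E)=0 .
\end{equation}
Here $q$ runs over regions and contacts, and $f_q=f_T\equiv f_T(E-\mu)$ on the contacts.
The transmissions satisfy $\sum_q{\cal T}_{pq}=\sum_q{\cal T}_{qp}$. They are those of the actual state, and may depend on it through screening or dephasing.
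The term $C_p$ contains Coulomb collisions and phonons at temperature $T$, with arbitrary golden rule rates.
The term $D_p$ is the last term of eq.~(\ref{rate}), written per unit energy.

We derive two bounds. Let $\bar{r}_p(E)R_K$ be the resistance between the region $p$ and the grounded contacts
in the network with conductances $({\cal T}_{pq}(E)+{\cal T}_{qp}(E))/2R_K$. The first bound is, for $T>0$,
\begin{equation}
\label{L2}
\int dE\,\frac{(f_p(E)-f_T)^2}{\bar{r}_p(E)}\le\frac{\pi P}{2T}.
\end{equation}
For the second bound, suppose that ${\cal T}_{pq}$ does not depend on energy and that collisions and absorption take place within each region.
The first condition is appropriate when the conducting window is wider than the smearing of the distribution.
Define the local chemical potential $\mu_p$ and the effective temperature $T_p$ by
\begin{equation}
\label{Tp}
\int dE\,\big(f_p-\theta(\mu_p-E)\big)=0,\qquad \int dE\,(E-\mu_p)\big(f_p-\theta(\mu_p-E)\big)=\frac{\pi^2}{6}T_p^2 .
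\end{equation}
Thus $\pi T_p/\sqrt{3}$ is the root mean square width of the Fermi edge.
Let $r_pR_K$ be the resistance between $p$ and the grounded contacts in the actual network, including its Hall effect. Then, for all $T\ge0$,
\begin{equation}
\label{heat}
|T_p-T|\le\sqrt{\frac{12\,r_pP}{\pi}} .
\end{equation}

\vspace{0.1cm}
To prove them, we introduce the relative entropy $d(f\|g)=f\ln(f/g)+(1-f)\ln((1-f)/(1-g))$ and the excess free energy
\begin{equation}
\phi(f)=T\,d(f\|f_T),\qquad \phi'(f)=E-\mu+T\ln\frac{f}{1-f}.
\end{equation}
Consider one collision process with the forward rate ${\cal R}_+$ and the backward rate ${\cal R}_-$.
For a Coulomb collision, ${\cal R}_+/{\cal R}_-=f_1f_2(1-f_3)(1-f_4)/f_3f_4(1-f_1)(1-f_2)$ with $E_1+E_2=E_3+E_4$.
For a phonon process, ${\cal R}_+/{\cal R}_-=e^{(E_1-E_2)/T}f_1(1-f_2)/f_2(1-f_1)$.
In both cases the contribution to $\sum_p\int dE\,\phi'(f_p)C_p$ is $-T({\cal R}_+-{\cal R}_-)\ln({\cal R}_+/{\cal R}_-)\le0$.
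A pair with $E_2=E_1+m_a$ coupled by the axion contributes to $\sum_p\int dE\,\phi'(f_p)D_p$ the amount
\begin{equation}
w(f_1-f_2)\Big(m_a-T\ln\frac{f_1(1-f_2)}{f_2(1-f_1)}\Big)\le m_aw(f_1-f_2).
\end{equation}
Summing over all processes, we have
\begin{equation}
\label{H}
\sum_p\int dE\,\phi'(f_p)(C_p+D_p)\le P .
\end{equation}
We multiply eq.~(\ref{kin}) by $\phi'(f_p)$ and use the identity
$\phi'(f_p)(f_q-f_p)=\phi(f_q)-\phi(f_p)-T\,d(f_q\|f_p)$. The result is
\begin{equation}
\label{bal}
\frac{1}{2\pi}\int dE\sum_q{\cal T}_{pq}\big(\phi(f_p)-\phi(f_q)+T\,d(f_q\|f_p)\big)=\int dE\,\phi'(f_p)(C_p+D_p).
\end{equation}
It also holds when $p$ is a contact, with zero on the right hand side, because $\phi'(f_T)=0$.

We sum eq.~(\ref{bal}) over regions and contacts. The terms in $\phi$ cancel because $\sum_q{\cal T}_{pq}=\sum_q{\cal T}_{qp}$.
Equation (\ref{H}) and Pinsker's inequality $d(f\|g)\ge2(f-g)^2$ then give
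\begin{equation}
\label{dir}
\frac{T}{\pi}\int dE\sum_{p,q}{\cal T}_{pq}(f_p-f_q)^2\le P .
\end{equation}
By Dirichlet's principle, any $u$ vanishing on the contacts satisfies
$\frac{1}{2}\sum_{q,q'}{\cal T}_{qq'}(u_q-u_{q'})^2\ge u_p^2/\bar{r}_p$.
Taking $u_q=f_q-f_T$ at each energy, we obtain eq.~(\ref{L2}).

\vspace{0.1cm}
Under the conditions of the second bound, eq.~(\ref{H}) holds in each region separately, with its absorbed power $P_p\ge0$ and $\sum_pP_p=P$.
We put $F_p=\int dE\,\phi(f_p)$, which vanishes on the contacts, and drop the non negative term $d$ in eq.~(\ref{bal}). This gives
\begin{equation}
\label{sub}
\sum_q{\cal T}_{pq}(F_p-F_q)\le2\pi P_p .
\end{equation}
The left hand side is the conductance matrix of the network acting on $F$.
Its inverse $G_{pq}$ is non negative by the maximum principle, and $G_{pp}=r_p$.
For fixed $p$, the function $G_{pq}$ of $q$ obeys the transposed equation.
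Because $\sum_{q'}{\cal T}_{qq'}=\sum_{q'}{\cal T}_{q'q}$, its value at $q\neq p$ is a weighted mean of its neighboring values.
It vanishes on the contacts, so that $G_{pq}\le G_{pp}$. Hence
\begin{equation}
\label{Fup}
F_p\le2\pi\sum_qG_{pq}P_q\le2\pi r_pP .
\end{equation}
On the other hand, let ${\cal S}_p=-\int dE\,(f_p\ln f_p+(1-f_p)\ln(1-f_p))$.
The Fermi distribution maximizes the entropy at given particle number and energy, so that ${\cal S}_p\le\pi^2T_p/3$. Using eq.~(\ref{Tp}), we find
\begin{equation}
\label{Flow}
F_p=\frac{(\mu_p-\mu)^2}{2}+\frac{\pi^2}{6}(T_p^2-T^2)-T\Big({\cal S}_p-\frac{\pi^2T}{3}\Big)\ge\frac{\pi^2}{6}(T_p-T)^2 .
\end{equation}
Equations (\ref{Fup}) and (\ref{Flow}) prove eq.~(\ref{heat}).
At $T=0$ the same steps apply with $\phi=(E-\mu)(f-\theta(\mu-E))$.
For a single region without phonons at $T=0$, eq.~(\ref{heat}) is an equality by energy conservation. Thus its constant is optimal.

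\vspace{0.1cm}
In the transition region $\sigma_{xx}\simeq0.5/R_K$, so that $r_p$ and $\bar{r}_p$ are numbers of order a few.
They depend only logarithmically on the size of the regions. With $P\le m_a\Gamma_{\rm max}$ we obtain
\begin{equation}
\label{num}
|T_p-T|\le0.40\,\mbox{mK}\,\Big(\frac{r_p}{5}\Big)^{1/2}\Big(\frac{m_a}{10^{-5}\mbox{eV}}\Big)^{1/2}\Big(\frac{U_B}{1\mbox{MJ}}\Big)^{1/2}.
\end{equation}
The saturation temperatures attributed to the axion\cite{iw1,iw3} are $20$ to $30$mK.
To keep the electrons at $20$mK above a much colder bath, one would need $2500$ times the largest power the axion can supply.

When the transmissions depend on energy, we use eq.~(\ref{L2}).
Suppose that the extended states contribute to the local $R_K\sigma_{xy}$ by their mean occupation $(2\delta)^{-1}\int f_p\,dE$,
and that $\bar{r}_p(E)\le\bar{r}$ in their window. The Schwarz inequality gives
\begin{equation}
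R_K|\delta\sigma_{xy}|\le\sqrt{\frac{\pi\bar{r}P}{4\delta\,T}}
\lesssim5\times10^{-3}\Big(\frac{\bar{r}}{5}\Big)^{1/2}\Big(\frac{10\mbox{mK}}{T}\Big)^{1/2}\Big(\frac{m_a}{\delta}\Big)^{1/2}\Big(\frac{U_B}{1\mbox{MJ}}\Big)^{1/2}.
\end{equation}
Again the change is a small fraction of the step, whatever the collision rates are.

\section{determination of axion mass}
\label{s7}

We now show that eq.~(\ref{gain}) cannot be improved. The example also shows where the axion mass appears.

We take one small absorbing region, connected to contact 1 by a barrier with constant transmission $\tau$.
It is connected to contact 2 by a channel which opens at the energy $E_c$, with transmission $\theta(E-E_c)$.
This is an idealized plateau-plateau transition. Both contacts have the chemical potential $\mu$, and we put $\Delta=E_c-\mu$.
We neglect collisions during the escape time, and take the absorption rate per pair to be independent of energy. Then
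\begin{equation}
D(E)=\frac{\Gamma}{m_a}\big(f(E+m_a)+f(E-m_a)-2f(E)\big),
\end{equation}
where the normalization follows from $\int dE\,(f(E)-f(E+m_a))=m_a$.
To first order in $\Gamma$, which requires $2\pi\Gamma\ll\tau m_a$, eq.~(\ref{kin}) gives
$f-f_T=2\pi D/(\tau+\theta(E-E_c))$ with $D$ evaluated on $f_T$.
The current into contact 2 is $I_2=(e/2\pi)\int_{E_c}^{\infty}dE\,(f-f_T)$.
Using $\int_{E_c}^{\infty}dE\,f_T(E+\omega-\mu)=T\ln(1+e^{-(\Delta+\omega)/T})$, we find
\begin{equation}
\label{eta}
I_2=e\eta\Gamma,\qquad
\eta=\frac{T}{(1+\tau)m_a}\ln\frac{\cosh(\Delta/T)+\cosh(m_a/T)}{\cosh(\Delta/T)+1}
\;\longrightarrow\;\frac{\max(m_a-|\Delta|,0)}{(1+\tau)m_a}\quad(T\to0).
\end{equation}
At $T=0$ and $\Delta=0$, the efficiency $\eta$ tends to one as $\tau\to0$. Thus the constant in eq.~(\ref{gain}) is optimal.

The photocurrent begins when the Fermi energy comes within $m_a$ of the edge $E_c$, however weak the microwave is.
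This is the photoelectric threshold, and it is the part of the argument of Refs.~\cite{iw1,iw3} which survives.
The frequency fixes the length of a foot attached to the transition, but the power fixes its height, which is at most $e\Gamma$.
The mass could be read from the end of this foot, with a rounding of order $T$.

\vspace{0.1cm}
A much finer determination is possible with an applied microwave, by the usual heterodyne principle\cite{tucker}.
We feed a microwave of frequency $\omega_L$ close to $m_a$ into the same mode as the axion induced field.
Let $\Gamma_L$ be its absorption rate, with $\Gamma\ll\Gamma_L\ll\tau m_a/2\pi$.
If $|m_a-\omega_L|$ is small compared with the escape rate of the electrons, the current follows the instantaneous intensity of the sum of the two fields:
\begin{equation}
\label{beat}
I_2(t)=e\eta\Big(\Gamma_L+\Gamma(t)+2\sqrt{\Gamma_L\Gamma(t)}\cos\big((m_a-\omega_L)t+\vartheta(t)\big)\Big).
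\end{equation}
Here $\Gamma(t)$ and $\vartheta(t)$ fluctuate with the axion field.
The spectrum of the current contains a copy of the line $p(\omega)$, shifted by $\omega_L$, with the mean square current $2e^2\eta^2\Gamma_L\Gamma$.
A small change of $\omega_L$ reveals the sign of $m_a-\omega_L$.
The position of the line then gives $m_a$ with a relative accuracy of $10^{-6}$, set by the line width.
It does not depend on $\eta$ or on the sharpness of the transition.

We make a rough estimate of the required signal. Suppose that the shot noise $2e^2\eta\Gamma_L$ of the photocurrent dominates all other noise.
The radiometer formula gives the signal to noise ratio $\eta\Gamma\sqrt{t_{\rm obs}/\Delta\nu_a}$,
where $\Delta\nu_a\simeq2.4$kHz is the line width for $m_a=10^{-5}$eV.
For $\eta=1/2$, a ratio of $5$ in one day requires $\Gamma\simeq2\,\mbox{s}^{-1}$.
Such a rate needs a tuned cavity, like those of Refs.~\cite{iw4,iw5}, matched to the absorber.
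This is an idealized estimate, and we do not claim an advantage over existing haloscope receivers.

\section{conclusion}
\label{s8}

We have bounded the effect of axion dark matter on the integer quantum Hall effect.
For independent electrons with golden rule rates, the absorption of $\Gamma$ photons per unit time changes each contact current by at most $e\Gamma$,
for any disorder, relaxation mechanism, bias and temperature. The bound is sharp.
For the QCD axion in a passive apparatus and the standard halo, it limits the change of the transition width to about $10^{-4}$ of the width itself
at a measuring current of $1$nA. This remains so if the cryostat happens to be a perfectly tuned haloscope.
With Coulomb collisions, the rise of the effective electron temperature is at most $\sqrt{12r_pP/\pi}$, or about $0.4$mK.

Our derivations are within kinetic theory. For the response to displaced charges, and for absorption measurements without contacts,
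we have proved only the bound (\ref{stray}) on the number of displaced electrons, and have estimated its consequences.
Within these limits, the axion does not cause the saturation of the width, and the saturation frequency $2.4$GHz is not evidence for
an axion of mass $10^{-5}$eV. This does not exclude such an axion. Its mass would appear as the threshold of a photocurrent of at most one electron per photon,
and more precisely as the frequency of a beat with an applied microwave.

\end{document}
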